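\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hW}{\hat{\mathcal{W}}}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Quantum dilogarithm and 3D integrability]
{Quantum dilogarithm and 3D integrability: A short proof for the Inoue--Kuniba--Terashima solution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Inoue, Kuniba and Terashima used quantum cluster algebras to solve the tetrahedron and 3D reflection equations with spectral parameters. We give a short proof of their theorem that uses no cluster theory. A diagonal twist removes the spectral parameters. Both equations then reduce to the same four-term identity for the quantum dilogarithm. For the tetrahedron equation it is applied to two $q$-commuting monomials, and for the 3D reflection equation to the row sums of a $2\times2$ quantum matrix.
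\end{abstract}

\maketitle

\section{Introduction}

In three dimensions, the roles of the Yang--Baxter and reflection equations are taken by the tetrahedron equation \cite{Z80} and the 3D reflection equation \cite{IK97}. They read
\begin{align}
&R_{456}R_{236}R_{135}R_{124}=R_{124}R_{135}R_{236}R_{456},
\label{TE}\\
&R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}
=R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}.
\label{RE}
\end{align}
The first solution to \eqref{RE} came from quantized coordinate rings \cite{KO12}; see \cite{K22} for background. Developing the cluster algebra approach of Sun and Yagi \cite{SY22}, Inoue, Kuniba and Terashima \cite{IKT24} found the operators
\begin{align}
\cR_{ijk}&=\Psi_q(e^{x_{ijk}+\lambda_{ik}})\,P_{ijk},
\label{defR}\\
\cK_{ijkl}&=\Psi_{q^2}(e^{z_{jkl}+\lambda_{jl}})\,\Psi_q(e^{x_{ijk}+\lambda_{ik}})\,
\Psi_{q^2}(e^{z_{jkl}+\lambda_{jl}})^{-1}P^K_{ijkl}.
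\label{defK}
\end{align}
Here $\Psi_q$ is the quantum dilogarithm, $\lambda_{ij}=\lambda_i-\lambda_j$ are differences of spectral parameters, and
\begin{gather}
x_{ijk}=p_i+u_i-p_j+p_k-u_k,\qquad z_{jkl}=p_j+u_j-2p_k+p_l-u_l,
\label{xz}\\
\begin{aligned}
P_{ijk}&=\rho_{jk}\,e^{\frac1\hbar p_i(u_k-u_j)}e^{\frac{\lambda_{jk}}{\hbar}(u_k-u_i)},\\
P^K_{ijkl}&=\rho_{jl}\,e^{\frac1\hbar p_i(u_l-u_j)}e^{\frac{\lambda_{jl}}{2\hbar}(2u_k-2u_i+u_l-u_j)},
\end{aligned}
\label{defP}
\end{gather}
with canonical pairs $(p_i,u_i)$ and transpositions $\rho_{jk}$ as in \S\ref{ss:weyl}. Their main result \cite[Theorems 4.6 and 5.4]{IKT24} is that $(\cR,\cK)$ satisfies \eqref{TE} and \eqref{RE} for all values of the $\lambda_i$, and that the same holds for the monomial parts $(P,P^K)$.

The proof in \cite{IKT24} follows tropical $y$-variables along mutation sequences of Fock--Goncharov quivers. It passes to dilogarithm identities by means of sign coherence \cite{GHKK18}, synchronicity \cite{N21}, and the theorem attaching such an identity to a period \cite{Ke11,KN11}. The equations for the monomial parts require a separate calculation. The same operators were later recovered by specialization from the symmetric butterfly quiver \cite{IKSTY24,IK25}, again through cluster theory. For \eqref{TE}, direct proofs in particular representations are given in \cite[\S6, \S7]{IKT24}, and related operators had been treated with the pentagon identity in \cite{KV98,BV13}. For \eqref{RE}, we know of no earlier proof for these operators that avoids cluster theory.

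We reprove the whole result as Theorems \ref{th:TE} and \ref{th:RE}. The only $q$-series fact that we take for granted is the $q$-binomial formula. The proof rests on three observations.
\begin{enumerate}
\item The spectral parameters come from a diagonal twist, so one may set all $\lambda_i=0$ (Proposition \ref{pr:twist}).
\item The product of the monomial parts carrying the index $1$ then acts on the remaining operators by a permutation of indices, because of a conservation law. Thus the equations for the monomial parts need no separate proof.
\item What is left of \eqref{RE} is the four-term identity behind \eqref{TE}, with two of its variables replaced by the row sums of a $2\times2$ quantum matrix. The identity survives because the quantum determinant is central (Lemma \ref{le:four} and Proposition \ref{pr:seven}).
\end{enumerate}

Several ingredients are known. The four-term identity for $q$-commuting variables, and the method of reducing \eqref{TE} to it by moving monomial operators aside, appear in \cite{KV98,BV13}. Our extension of that identity uses the calculation behind the pentagon identity for the $q$-Heisenberg algebra, which goes back to Rogers and was rediscovered by Kashaev \cite{Ka95} among others; see \cite[\S4]{Ko96}. Removing spectral parameters by conservation laws is familiar for the tetrahedron equation \cite[\S5]{Se08}, and our twist is analogous to that of \cite{R90}. A different passage from \eqref{TE} to \eqref{RE}, for set-theoretical solutions, is the folding construction of \cite{Y21}.

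\bigskip

In \S2 we fix the algebraic setting and prove the dilogarithm identities. In \S3 we write $\cK$ with a single dilogarithm, record the conservation laws and remove the spectral parameters. The tetrahedron equation is proved in \S4, and the 3D reflection equation in \S5.

\section{Basic facts on the quantum dilogarithm}

\subsection{$q$-Weyl algebra}\label{ss:weyl}

For \eqref{TE} we take $n=6$ and $d_1=\cdots=d_6=1$. For \eqref{RE} we take $n=9$, $d_3=d_6=d_9=2$, and $d_m=1$ otherwise. Assume that $q=e^\hbar$ is not a root of unity, and let $p_m,u_m$ $(1\le m\le n)$ satisfy
\[
[p_i,u_j]=\hbar\,d_i\,\delta_{ij},\qquad [p_i,p_j]=[u_i,u_j]=0.
\]
Let $\Lambda$ be the additive group of forms $f=\sum_m(a_mp_m+b_mu_m)+c$ with $a_m,b_m\in\Z$ and $c\in\C$, and put
\begin{equation}\label{pair}
\langle f,f'\rangle=\frac{[f,f']}{2\hbar}=\frac12\sum_m d_m(a_mb'_m-b_ma'_m).
\end{equation}
The $q$-Weyl algebra $\cW$ is spanned over $\C$ by the symbols $e^f$ $(f\in\Lambda)$, subject to $e^{f+c}=e^ce^f$ for $c\in\C$, with the product
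\[
e^fe^{f'}=q^{\langle f,f'\rangle}e^{f+f'}=q^{2\langle f,f'\rangle}e^{f'}e^f .
\]
To accommodate infinite series, we grade $\cW$ by $\deg e^f=2b_1+b_2+b_4$. Let $\hW$ be the algebra of formal sums $\sum_{k\ge0}X_k$ with $X_k\in\cW$ homogeneous of degree $k$.

The elements $u_m/\hbar$, together with the $p_iu_j/\hbar$ such that $\deg e^{u_i}>\deg e^{u_j}$, span a nilpotent Lie algebra. Its exponentials form a group $N$ under the Baker--Campbell--Hausdorff product. Let $\mathfrak S$ be the group of permutations of the indices that preserve $d_m$ and $\deg e^{u_m}$, with transpositions denoted by $\rho_{jk}$. It permutes the pairs $(p_m,u_m)$ and fixes all scalars, including the $\lambda_m$.

Write $g(f)$ for the adjoint action of $g\in N\rtimes\mathfrak S$, and let $G$ be the subgroup that preserves $\Lambda$ and the degree. It contains $\mathfrak S$, the elements $e^{h/\hbar}$ for $h\in\bigoplus_m\C u_m$, and the elements $e^{p_i(u_k-u_j)/\hbar}$ with $\deg e^{u_i}>\deg e^{u_j}=\deg e^{u_k}$. All operators below lie in the group $\hW^\times\rtimes G$, in which $g\,e^fg^{-1}=e^{g(f)}$. An equation in this group means that, after all elements of $G$ are moved to the right, both the series and the elements of $G$ agree. See Remark \ref{re:comp} for the comparison with the completion used in \cite{IKT24}.

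\subsection{Four-term identity}

The quantum dilogarithm is the formal power series
\[
\Psi_q(X)=\sum_{m\ge0}\frac{(-qX)^m}{(q^2;q^2)_m},\qquad (q^2;q^2)_m=\prod_{k=1}^m(1-q^{2k}).
\]
We abbreviate $\Psi_q$ to $\Psi$. If $X\in\cW$ has positive degree, then $\Psi(X)\in\hW^\times$. We shall use
\begin{align}
\Psi(q^2X)&=(1+qX)\Psi(X),
\label{rec}\\
\Psi(X+Z)&=\Psi(Z)\Psi(X)\qquad\text{if }XZ=q^2ZX.
\label{add}
\end{align}
The first formula follows by comparing coefficients. The second is Sch\"utzenberger's addition formula \cite{Sc53}. Its part of order $m$ is the $q$-binomial formula
\[
\frac{(X+Z)^m}{(q^2;q^2)_m}=\sum_{a+b=m}\frac{Z^aX^b}{(q^2;q^2)_a(q^2;q^2)_b}.
\]

\begin{lem}\label{le:four}
Let $U,V,Y\in\cW$ have positive degree and satisfy
\[
YU=q^2UY,\qquad VY=q^2YV,\qquad UV-q^2VU=(1-q^2)\Delta,
\]
where $\Delta$ commutes with $U$ and $V$. Then
\begin{equation}\label{four}
\Psi(U)\Psi(V)\cdot\Psi(q^{-1}YU)\Psi(Y)=\Psi(Y)\Psi(q^{-1}VY)\cdot\Psi(U)\Psi(V).
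\end{equation}
\end{lem}

\begin{proof}
By \eqref{add}, we have
\[
\Psi(q^{-1}YU)\Psi(Y)=\Psi(Y+q^{-1}YU),\qquad \Psi(Y)\Psi(q^{-1}VY)=\Psi(Y+q^{-1}VY).
\]
It is therefore enough to show that $\Psi(U)\Psi(V)$ conjugates $Y+q^{-1}YU$ into $Y+q^{-1}VY$. Induction on $m\ge1$ gives
\[
U^mV=q^{2m}VU^m+(1-q^{2m})\Delta U^{m-1},\qquad
UV^m=q^{2m}V^mU+(1-q^{2m})\Delta V^{m-1}.
\]
Summing with the coefficients of $\Psi$, we get
\[
V\Psi(q^2U)=\Psi(U)(V+q\Delta),\qquad \Psi(q^2V)U=(U+q\Delta)\Psi(V).
\]
Together with \eqref{rec}, these relations yield
\begin{align*}
(Y+q^{-1}VY)\Psi(U)&=(1+q^{-1}V)\Psi(q^2U)Y=\Psi(U)\cdot(1+qU+q^{-1}V+\Delta)Y,\\
\Psi(V)(Y+q^{-1}YU)&=Y\Psi(q^2V)(1+q^{-1}U)=Y(1+q^{-1}U+qV+\Delta)\cdot\Psi(V).
\end{align*}
Since $Y$ commutes with $UV$ and $VU$, it commutes with $\Delta$. Hence
\[
(1+qU+q^{-1}V+\Delta)Y=Y(1+q^{-1}U+qV+\Delta),
\]
and the claim follows.
\end{proof}

\subsection{Quantum matrix and seven-term identity}

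The defining relations of a quantum matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with parameter $q^2$ are (cf.\ \cite{M88})
\begin{equation}\label{qmat}
\begin{gathered}
AB=q^2BA,\qquad AC=q^2CA,\qquad BD=q^2DB,\qquad CD=q^2DC,\\
BC=CB,\qquad AD-DA=(q^2-q^{-2})BC.
\end{gathered}
\end{equation}

\begin{prop}\label{pr:seven}
Let $A,B,C,D,Y\in\cW$ have positive degree and satisfy \eqref{qmat} and
\begin{equation}\label{Yrel}
YA=q^2AY,\qquad YB=q^2BY,\qquad CY=q^2YC,\qquad DY=q^2YD.
\end{equation}
Then $\Phi=\Psi(B)\Psi(A)\Psi(D)\Psi(C)$ satisfies
\begin{equation}\label{seven}
\Phi\cdot\Psi(q^{-1}YB)\Psi(q^{-1}YA)\Psi(Y)=\Psi(Y)\Psi(q^{-1}DY)\Psi(q^{-1}CY)\cdot\Phi.
\end{equation}
\end{prop}

\begin{proof}
Put $U=A+B$ and $V=C+D$. Applying \eqref{add} to the pairs $(A,B)$, $(C,D)$, $(q^{-1}YA,q^{-1}YB)$ and $(q^{-1}CY,q^{-1}DY)$ turns \eqref{seven} into \eqref{four}. It remains to check the hypothesis on $UV-q^2VU$. The quantum determinant
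\[
\Delta=AD-q^2BC=DA-q^{-2}BC
\]
commutes with $B$ and $C$ by \eqref{qmat}. Moreover $A\Delta=ADA-q^{-2}ABC=\Delta A$ and $D\Delta=DAD-q^2DBC=\Delta D$. Finally,
\[
UV-q^2VU=AD-q^2DA+(1-q^2)BC=(1-q^2)\Delta .\qedhere
\]
\end{proof}

\section{The operators $\cR$ and $\cK$}

In this section $I$ denotes one of the index sets $ijk$ or $ijkl$ that occur in \eqref{TE} or \eqref{RE}. For all of them $e^{x_{ijk}}$ has positive degree, and for $I=ijkl$ the element $e^{z_{jkl}}$ has degree zero.

\subsection{Single dilogarithm form}

For $I=ijkl$, put $x=x_{ijk}+\lambda_{ik}$ and $z=z_{jkl}+\lambda_{jl}$. The product of three dilogarithms in \eqref{defK} is a formal power series in $e^x$ and $e^z$. Since $\langle z,x\rangle=2$, formula \eqref{rec} with $q^2$ in place of $q$ gives
\[
\Psi_{q^2}(e^z)\,e^x\,\Psi_{q^2}(e^z)^{-1}=e^x(1+q^2e^z)=e^x+e^{x+z}.
\]
Therefore
\begin{equation}\label{Ksingle}
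\cK_{ijkl}=\Psi(e^x+e^{x+z})\,P^K_{ijkl},
\end{equation}
and both $\cR_{ijk}$ and $\cK_{ijkl}$ belong to $\hW^\times\rtimes G$.

From now on, the plain letters $R$ and $K$ denote these operators with all $\lambda_m=0$. With $L_{ijk}=\rho_{jk}\,e^{p_i(u_k-u_j)/\hbar}$, they are
\begin{equation}\label{RK0}
R_{ijk}=\Psi(e^{x_{ijk}})\,L_{ijk},\qquad
K_{ijkl}=\Psi(e^{x_{ijk}}+e^{x_{ijk}+z_{jkl}})\,L_{ijl}.
\end{equation}
Each $L_{ijk}$ that occurs has $d_i=1$ and $d_j=d_k$. It is an involution, and it acts by
\begin{equation}\label{L}
L_{ijk}:\quad u_i\mapsto u_i+u_j-u_k,\quad u_j\leftrightarrow u_k,\quad
p_j\mapsto p_k+d_jp_i,\quad p_k\mapsto p_j-d_jp_i,
\end{equation}
fixing $p_i$ and all other generators.

\subsection{Conservation laws}

Call a family $(c_m)$ of numbers or vectors \emph{$I$-additive} if
\[
c_j=c_i+c_k\quad(I=ijk),\qquad\qquad c_j=c_i+c_l,\quad c_k=c_j+c_l\quad(I=ijkl).
\]

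\begin{lem}\label{le:cons}
Let $h=\sum_mc_mu_m$ have $I$-additive coefficients. Then $R_I$, respectively $K_I$, commutes with $e^{h/\hbar}$. If $1\notin I$ and $e^{p_1h/\hbar}\in G$, it also commutes with $e^{p_1h/\hbar}$.
\end{lem}

\begin{proof}
The commutator $[h,x_{ijk}]=\hbar(d_jc_j-c_i-c_k)$ vanishes in both cases, and for $I=ijkl$ so does $[h,z_{jkl}]=2\hbar(c_k-c_j-c_l)$. By \eqref{L} we have $L_{abc}(h)-h=(c_a-c_b+c_c)(u_b-u_c)$, so the factor $L$ in \eqref{RK0} fixes $h$. If $1\notin I$, then $p_1$ also commutes with these forms and is fixed by $L$.
\end{proof}

\subsection{Spectral parameters as a twist}

Put $\omega_{ab}=\frac12(\lambda_au_b-\lambda_bu_a)$, and define the cyclic sums
\begin{align*}
\omega_{ijk}&=\omega_{ij}+\omega_{jk}+\omega_{ki}
=\tfrac12\lambda_{ik}(u_j-u_k)+\tfrac12\lambda_{jk}(u_k-u_i),\\
\omega_{ijkl}&=\omega_{ij}+\omega_{jk}+\omega_{kl}+\omega_{li}
=\tfrac12\lambda_{ik}(u_j-u_l)+\tfrac12\lambda_{jl}(u_k-u_i).
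\end{align*}

\begin{lem}\label{le:twist}
We have $\cR_I=e^{\omega_I/\hbar}R_I\,e^{\omega_I/\hbar}$ for $I=ijk$, and $\cK_I=e^{\omega_I/\hbar}K_I\,e^{\omega_I/\hbar}$ for $I=ijkl$.
\end{lem}

\begin{proof}
The commutators in the preceding proof give $[\omega_I,x_{ijk}]=\hbar\lambda_{ik}$ in both cases, and $[\omega_{ijkl},z_{jkl}]=\hbar\lambda_{jl}$. Moving the left factor $e^{\omega_I/\hbar}$ through the dilogarithm thus produces the arguments in \eqref{defR} and \eqref{Ksingle}. There remains $e^{\omega_I/\hbar}Le^{\omega_I/\hbar}=Le^{(\omega_I+L(\omega_I))/\hbar}$. The operator $L$ changes the sign of the term of $\omega_I$ containing $\lambda_{ik}$, and we find
\begin{align*}
\omega_{ijk}+L_{ijk}(\omega_{ijk})&=\lambda_{jk}(u_k-u_i),\\
\omega_{ijkl}+L_{ijl}(\omega_{ijkl})&=\tfrac12\lambda_{jl}(2u_k-2u_i+u_l-u_j).
\end{align*}
These are the exponents in \eqref{defP}.
\end{proof}

\begin{prop}\label{pr:twist}
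For each of \eqref{TE} and \eqref{RE} there is an element $F\in G$ such that each side of the equation for $(\cR,\cK)$ equals $F\cdot(\text{the same side for }(R,K))\cdot F$.
\end{prop}

\begin{proof}
Attach a root $r_m$ to each index $m$, using orthonormal vectors $\epsilon_a$:
\begin{align*}
\eqref{TE}:\quad(r_m)&=(\epsilon_1-\epsilon_2,\ \epsilon_1-\epsilon_3,\ \epsilon_1-\epsilon_4,\ \epsilon_2-\epsilon_3,\ \epsilon_2-\epsilon_4,\ \epsilon_3-\epsilon_4),\\
\eqref{RE}:\quad(r_m)&=(\epsilon_1-\epsilon_2,\ \epsilon_1-\epsilon_3,\ \epsilon_1,\ \epsilon_2-\epsilon_3,\ \epsilon_1+\epsilon_2,\ \epsilon_2,\ \epsilon_1+\epsilon_3,\ \epsilon_2+\epsilon_3,\ \epsilon_3).
\end{align*}
For $I=ijk$, the three roots have squared length $2$ and $r_j=r_i+r_k$. For $I=ijkl$, the four roots have the form $(\epsilon_a-\epsilon_b,\epsilon_a,\epsilon_a+\epsilon_b,\epsilon_b)$. Hence $(r_m)$ is $I$-additive for every $I$, and
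\[
\omega_I=\sum_{a,b\in I,\ a<b}(r_a,r_b)\,\omega_{ab}.
\]
For an ordering $\mathbf w$ of $1,\dots,n$, define
\[
\Omega(\mathbf w)=\sum_{a\text{ before }b\text{ in }\mathbf w}(r_a,r_b)\,\omega_{ab}.
\]
This is unchanged by swaps of adjacent letters with orthogonal roots, which we indicate by $\sim$.

Suppose that $\mathbf w$ contains $I$ as a block of consecutive letters, and write $\mathbf w\to\mathbf w'$ for the reversal of that block. Then $\Omega(\mathbf w)=h+\omega_I$ and $\Omega(\mathbf w')=h-\omega_I$, where $h$ collects the pairs not contained in $I$. For $m\in I$, the coefficient of $u_m$ in $h$ is
\[
\frac12\Bigl(r_m,\ \sum_{a\text{ before }I}\lambda_ar_a-\sum_{a\text{ after }I}\lambda_ar_a\Bigr).
\]
It is linear in $r_m$, so $h$ has $I$-additive coefficients. Lemmas \ref{le:cons} and \ref{le:twist} now give
\begin{equation}\label{gauge}
\cR_I=e^{\Omega(\mathbf w)/\hbar}R_I\,e^{-\Omega(\mathbf w')/\hbar},\qquad\text{respectively}\qquad
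\cK_I=e^{\Omega(\mathbf w)/\hbar}K_I\,e^{-\Omega(\mathbf w')/\hbar}.
\end{equation}

The index sets on the right side of \eqref{TE} occur, in order, in the chain
\[
123456\sim\underline{124}356\to42\underline{135}6\to425316\sim45\underline{236}1\to\underline{456}321\to654321,
\]
and those on the right side of \eqref{RE} in the chain
\begin{align*}
123456789&\sim\underline{124}356789\to42\underline{1356}789\to42653\underline{178}9\to426538719\\
&\sim46\underline{258}3791\to4685\underline{2379}1\to468597321\\
&\sim\underline{4689}57321\to986\underline{457}321\to986754321\sim987654321.
\end{align*}
The orthogonal pairs used are $34,25,16$ in the first chain and $34,26,38,19,59,67$ in the second. Reading a chain backwards and reversing each of its words gives a chain for the left side, with the same initial and final words. On either side, the twists in \eqref{gauge} cancel between neighboring factors. Since $\Omega(n\cdots21)=-\Omega(12\cdots n)$, the claim holds with $F=e^{\Omega(12\cdots n)/\hbar}$.
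\end{proof}

\section{Tetrahedron equation}

Here $n=6$. Put
\[
S=R_{456}R_{236},\qquad Q=L_{124}L_{135}.
\]
The two factors of $Q$ commute, because the only generator they share is $p_1$.

\begin{lem}\label{le:QA}
We have $Q\,R_{236}R_{456}=S\,Q$.
\end{lem}

\begin{proof}
Write $Q=\rho_{24}\rho_{35}\,e^{p_1h/\hbar}$ with $h=u_4+u_5-u_2-u_3$. The coefficients of $h$ are $(-1,-1,0)$ on $236$ and $(1,1,0)$ on $456$. By Lemma \ref{le:cons}, conjugation by $Q$ acts on $R_{236}$ and $R_{456}$ as $\rho_{24}\rho_{35}$ does, so it interchanges them.
\end{proof}

Set $y=x_{124}$ and $v=x_{235}-p_4$, and let
\[
Y=e^y,\qquad U=e^{x_{456}},\qquad V=e^v.
\]
These elements have degree one. By \eqref{pair}, $\langle y,x_{456}\rangle=\langle v,y\rangle=\langle x_{456},v\rangle=1$, so Lemma \ref{le:four} applies with $\Delta=0$.

\begin{lem}\label{le:moveA}
With $M=L_{456}L_{236}$, we have
\begin{align*}
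S&=\Psi(U)\Psi(V)\,M,\\
M\,R_{135}R_{124}&=\Psi(q^{-1}YU)\Psi(Y)\,MQ,\\
R_{124}R_{135}&=\Psi(Y)\Psi(q^{-1}VY)\,Q.
\end{align*}
\end{lem}

\begin{proof}
Move all the $L$'s to the right. The exponent in each dilogarithm is transformed by the $L$'s standing to its left, the nearest one first. We write $\by{ijk}$ for the substitution \eqref{L}. The three formulas follow, in order, from
\begin{align*}
&x_{236}\by{456}x_{235}-p_4=v;\\[2mm]
&x_{135}\by{236}x_{165}-p_2\by{456}x_{156}-p_2+2p_4=y+x_{456},\\
&y\by{135}y+u_3-u_5\by{236}y+u_6-u_5\by{456}y;\\[2mm]
&x_{135}\by{124}x_{135}+u_2-u_4=y+v,
\end{align*}
together with $e^{y+x_{456}}=q^{-1}YU$ and $e^{y+v}=q^{-1}VY$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{IKT24}}]\label{th:TE}
For all $\lambda_1,\dots,\lambda_6\in\C$, the operators \eqref{defR} satisfy
\[
\cR_{456}\cR_{236}\cR_{135}\cR_{124}=\cR_{124}\cR_{135}\cR_{236}\cR_{456}
\]
in $\hW^\times\rtimes G$. The operators $P_{ijk}$ satisfy the same equation in $G$.
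\end{thm}

\begin{proof}
By Proposition \ref{pr:twist}, it suffices to prove the first claim when all $\lambda_m=0$. By Lemmas \ref{le:QA} and \ref{le:moveA}, the two sides are then
\begin{align*}
S\,R_{135}R_{124}&=\Psi(U)\Psi(V)\Psi(q^{-1}YU)\Psi(Y)\,MQ,\\
\Psi(Y)\Psi(q^{-1}VY)\,S\,Q&=\Psi(Y)\Psi(q^{-1}VY)\Psi(U)\Psi(V)\,MQ.
\end{align*}
They agree by Lemma \ref{le:four}. The second claim is the image of the first under the projection $\hW^\times\rtimes G\to G$.
\end{proof}

\section{3D reflection equation}

We take $n=9$ and follow the same steps. Put
\[
S=R_{457}K_{4689}K_{2379}R_{258},\qquad Q=L_{124}L_{136}L_{178}.
\]
Again the factors of $Q$ commute with one another.

\begin{lem}\label{le:QC}
We have $Q\,R_{258}K_{2379}K_{4689}R_{457}=S\,Q$.
\end{lem}

\begin{proof}
Write $Q=\rho_{24}\rho_{36}\rho_{78}\,e^{p_1h/\hbar}$ with $h=u_4+u_6+u_8-u_2-u_3-u_7$. The coefficients of $h$ on $258$, $2379$, $4689$ and $457$ are
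\[
(-1,0,1),\qquad(-1,-1,-1,0),\qquad(1,1,1,0),\qquad(1,0,-1).
\]
By Lemma \ref{le:cons}, conjugation by $Q$ acts on the four operators as $\rho_{24}\rho_{36}\rho_{78}$ does. This permutation interchanges $258$ with $457$, and $2379$ with $4689$.
\end{proof}

Introduce the forms
\begin{gather*}
y=x_{124},\qquad s=z_{689},\qquad t=z_{356},\\
\alpha=x_{468}+u_5-u_7,\qquad \beta=x_{457},\qquad
\gamma=x_{278}-p_4+u_3-u_6,\qquad \delta=x_{235}-p_4,
\end{gather*}
and the following elements of degree one:
\[
Y=e^y,\qquad
\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}e^\alpha+e^{\alpha+s}&e^\beta\\ e^\gamma&e^\delta+e^{\delta+t}\end{pmatrix}.
\]

\begin{lem}\label{le:qmat}
These elements satisfy \eqref{qmat} and \eqref{Yrel}.
\end{lem}

\begin{proof}
From \eqref{xz} we have $\alpha+\delta+t=\beta+\gamma$. Formula \eqref{pair} gives the following values of $\langle f,f'\rangle$, with $f$ labeling the row:
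\[
\begin{array}{c|rrrrrr}
&\alpha&\beta&\gamma&\delta&s&t\\ \hline
y&1&1&-1&-1&0&0\\
\alpha&&1&1&0&-2&2\\
\beta&&&0&1&0&0\\
\gamma&&&&1&0&0\\
\delta&&&&&0&-2\\
s&&&&&&-2
\end{array}
\]
All relations except the one for $AD-DA$ hold term by term. Among the four pairs formed by a term of $A$ and a term of $D$, only $(e^\alpha,e^{\delta+t})$ fails to commute, and $\langle\alpha,\delta+t\rangle=2$. Hence
\[
AD-DA=(q^2-q^{-2})e^{\alpha+\delta+t}=(q^2-q^{-2})BC.\qedhere
\]
\end{proof}

\begin{lem}\label{le:moveC}
With $M=L_{457}L_{469}L_{239}L_{258}$ and $\Phi=\Psi(B)\Psi(A)\Psi(D)\Psi(C)$, we have
\begin{align}
S&=\Phi\,M,
\label{m1}\\
M\,R_{178}K_{1356}R_{124}&=\Psi(q^{-1}YB)\Psi(q^{-1}YA)\Psi(Y)\,MQ,
\label{m2}\\
R_{124}K_{1356}R_{178}&=\Psi(Y)\Psi(q^{-1}DY)\Psi(q^{-1}CY)\,Q.
\label{m3}
\end{align}
\end{lem}

\begin{proof}
As in Lemma \ref{le:moveA}, we insert \eqref{RK0} and move all the $L$'s to the right. We display every substitution that acts nontrivially. In \eqref{L}, one has $d_j=2$ for $L_{136}$, $L_{239}$, $L_{469}$ and $d_j=1$ for the others.

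For \eqref{m1}, the exponents $x_{457}=\beta$ and $z_{689}=s$ are unchanged, while
\begin{align*}
x_{468}&\by{457}x_{468}+u_5-u_7=\alpha,\\
x_{237}&\by{457}x_{235}-p_4=\delta,\\
z_{379}&\by{469}z_{376}-2p_4\by{457}z_{356}=t,\\
x_{258}&\by{239}x_{258}+u_3-u_9\by{469}x_{258}+u_3-u_6\by{457}\gamma.
\end{align*}

For \eqref{m2}, we have
\begin{align*}
x_{178}&\by{258}x_{175}-p_2\by{457}x_{157}-p_2+2p_4=y+\beta,\\
x_{135}&\by{178}x_{135}+u_7-u_8\by{258}x_{138}+p_2+u_7-u_5\by{239}x_{198}-p_2+u_7-u_5\\
&\by{469}x_{168}-p_2+2p_4+u_7-u_5\by{457}x_{168}-p_2+2p_4+u_5-u_7=y+\alpha,\\
z_{356}&\by{258}z_{386}-2p_2\by{239}z_{986}\by{469}z_{689}=s,\\
y&\by{136}y+u_3-u_6\by{178}y+u_3-u_6+u_7-u_8\by{258}y+u_3-u_6+u_7-u_5\\
&\by{239}y+u_9-u_6+u_7-u_5\by{469}y+u_7-u_5\by{457}y.
\end{align*}
The first row of the table gives $e^{y+\beta}=q^{-1}YB$ and $e^{y+\alpha}+e^{y+\alpha+s}=q^{-1}YA$.

For \eqref{m3}, the exponents $x_{124}=y$ and $z_{356}=t$ are unchanged, while
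\begin{align*}
x_{135}&\by{124}x_{135}+u_2-u_4=y+\delta,\\
x_{178}&\by{136}x_{178}+u_3-u_6\by{124}x_{178}+u_2-u_4+u_3-u_6=y+\gamma.
\end{align*}
The same row gives $e^{y+\delta}+e^{y+\delta+t}=q^{-1}DY$ and $e^{y+\gamma}=q^{-1}CY$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.4]{IKT24}}]\label{th:RE}
For all $\lambda_1,\dots,\lambda_9\in\C$, the operators \eqref{defR} and \eqref{defK} satisfy
\[
\cR_{457}\cK_{4689}\cK_{2379}\cR_{258}\cR_{178}\cK_{1356}\cR_{124}
=\cR_{124}\cK_{1356}\cR_{178}\cR_{258}\cK_{2379}\cK_{4689}\cR_{457}
\]
in $\hW^\times\rtimes G$. The operators $P_{ijk}$ and $P^K_{ijkl}$ satisfy the same equation in $G$.
\end{thm}

\begin{proof}
By Proposition \ref{pr:twist}, it suffices to prove the first claim when all $\lambda_m=0$. By Lemmas \ref{le:QC} and \ref{le:moveC}, the two sides are then
\begin{align*}
S\,R_{178}K_{1356}R_{124}&=\Phi\,\Psi(q^{-1}YB)\Psi(q^{-1}YA)\Psi(Y)\,MQ,\\
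\Psi(Y)\Psi(q^{-1}DY)\Psi(q^{-1}CY)\,S\,Q&=\Psi(Y)\Psi(q^{-1}DY)\Psi(q^{-1}CY)\,\Phi\,MQ.
\end{align*}
They agree by Lemma \ref{le:qmat} and Proposition \ref{pr:seven}. Projecting to $G$ gives the second claim.
\end{proof}

\begin{remark}\label{re:comp}
In \cite{IKT24} the series are read as power series in the images of quantum $y$-variables $Y_m$. Our identities hold in that reading as well. The series in \S4 are power series in $Y,U,V$. Those in \S5 are power series in
\[
e^y,\quad e^\beta,\quad e^{\alpha-\beta},\quad e^\delta,\quad e^s,\quad e^t,
\]
since $\gamma=(\alpha-\beta)+\delta+t$. Up to scalars, these are the images of $Y_7,Y_8,Y_4$ in \cite[\S4]{IKT24} and of $Y_{10},Y_{11},Y_7,Y_6,Y_3,Y_2$ in \cite[\S5]{IKT24}. Conjugation by the element $F$ of Proposition \ref{pr:twist} only rescales them. Their exponents are linearly independent, so in either completion the identity says that the coefficients of each monomial agree. When the six binomial dilogarithms in \eqref{seven} are written as triple products again, one obtains the identity with thirteen factors on each side in \cite[Proposition 5.2]{IKT24}.
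\end{remark}

\end{document}
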